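\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Theor}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}
\newcommand{\QQ}{{\rm Q}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\spk}{^{\rm sp}}
\newcommand{\op}{_{\rm op}}
\newcommand{\F}{_{\rm F}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\phS}{\phi_{\rm S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Exact Tests and Power Envelopes for Weakly Identified\\
Principal Component Directions in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tests of the hypothesis that the leading eigenvector of a $p$-variate Gaussian distribution is a prescribed unit vector. For fixed $p$ and single-spiked spectra, Paindaveine, Remy and Verdebout (2020a) proved that one test is asymptotically valid however fast the eigengap closes, and is optimal in all regimes but one. They left open the form of optimal tests in that regime, and the whole high-dimensional case. We settle both questions by computing the limiting maximin power of the single-spiked model along arbitrary sequences of dimensions, eigengaps and angles between the true and hypothesized eigenvectors. No relation between $p$ and the sample size $n$ is imposed. A sign-flip test has exact size for every $n$, $p$ and spectrum. When $p\to\infty$, it attains the maximin power as soon as the cosine of the angle is of larger order than $p^{-1/4}$, and it does so even if the spectrum is unrestricted under both hypotheses. For $p\asymp n$, it has non-trivial power at relative eigengaps of order $n^{-1/4}$, far below the threshold at which the leading sample eigenvector becomes informative. Its size remains exact under all centered elliptical distributions.
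\end{abstract}

\section{Introduction}

Principal component analysis summarizes a centered random $p$-vector through its projections on the eigenvectors $\theta_1,\ldots,\theta_p$ of its covariance matrix $\Sigma$, whose eigenvalues we write as $\lambda_1\geq\ldots\geq\lambda_p>0$. For fixed $p$ and separated eigenvalues, inference on these eigenvectors was developed by Anderson (1963), Tyler (1981) and Hallin, Paindaveine and Verdebout (2010). For growing $p$, Naumov, Spokoiny and Ulyanov (2019) and Silin and Fan (2020) proposed resampling methods, whose guarantees deteriorate as the eigengap shrinks. Bao et al.\ (2022) obtained tests for finitely spiked models with $p\asymp n$, provided that the spike exceeds the threshold $\sqrt{p/n}$ of Baik, Ben Arous and P\'ech\'e (2005). Recently, Shimizu and Wang (2026) derived exact distributions of sample eigenvectors for $n\geq p$; the resulting null distributions depend on the population eigenvalues.

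Our concern is the problem of testing $\mathcal H_0:\theta_1=\pm\theta_1^0$, for a given unit vector $\theta_1^0$, when the relative eigengap $h=\lambda_1/\lambda_2-1$ may be arbitrarily small. The reference work on this \emph{weak identifiability} problem is Paindaveine, Remy and Verdebout (2020a), hereafter PRV. It takes $p$ fixed and $\Sigma=\sigma^2(I_p+h_n\theta_1\theta_1')$, with $(h_n)$ bounded. PRV proved that the test $\phi_{\rm HPV}$ of Hallin, Paindaveine and Verdebout (2010), unlike Anderson's test, has the correct asymptotic size whatever the rate of $h_n$ (their Theorem 3.1). They also proved that $\phi_{\rm HPV}$ is locally asymptotically maximin, except in the regime $h_n\asymp n^{-1/2}$, where the form of optimal tests remained unknown (their Theorems 4.2--4.3). Sign-based analogues, still for fixed $p$, are given in Paindaveine, Remy and Verdebout (2020b). In high dimension $\phi_{\rm HPV}$ breaks down: for $n=200$ and $100\leq p\leq 400$, PRV observed null rejection frequencies between $17\%$ and $93\%$ at nominal level $5\%$. They posed the high-dimensional case as an open problem.

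The present paper removes the restriction on $p$. Let $\vartheta\in(0,\pi/2]$ be the angle between the axes spanned by $\theta_1$ and $\theta_1^0$, let $d=p-1$, and allow $p$, $h$ and $\vartheta$ to depend on $n$ in any way. The difficulty of the problem turns out to be governed by
\begin{equation}\label{tw}
t_n=\frac{nh^2\cos^2\vartheta\,\sin^2\vartheta}{(1+h\cos^2\vartheta)\sqrt d}
\qquad\text{and}\qquad
w_n=\sqrt{\frac nd}\;h\sin^2\vartheta .
\end{equation}
Our main result (Theorem \ref{TEnv}) states that, if $p\to\infty$ and $(t_n,w_n)\to(t,w)$, then the best power that a level-$\alpha$ test can guarantee in the single-spiked model converges to $\Phi(D-z_\alpha)$, where
\begin{equation}\label{D}
D^2=\frac{t^2}{2(1-w^2)}-\frac12\log(1-w^2)-\frac{w^2}{2}
\end{equation}
if $t<\infty$ and $w<1$, and $D=\infty$ otherwise. Here $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Theorem \ref{TFix} gives the corresponding limit for fixed $p$, including the regime $h\asymp n^{-1/2}$. Theorem \ref{TOpt} shows that a single test, which has exact size for every spectrum and involves no tuning parameter, reaches these limits whenever $w_n=o(1+t_n)$. This covers all regimes in which PRV proved maximin optimality, and all sequences with $\sqrt p\cos^2\vartheta\to\infty$. When $p\to\infty$, this optimality does not require the single-spiked assumption.

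Several ingredients come from earlier work. Mallows (1961) observed that being an eigenvector is a hypothesis of zero regression, which yields an exact $F$-test for $p<n$. In regression, our test statistic is that of Goeman, van de Geer and van Houwelingen (2006), and the rate $p^{1/4}/\sqrt n$ appears in Ingster, Tsybakov and Verzelen (2010). We analyze its randomization distribution by the two-copy method of Hoeffding (1952); see Dobriban (2022) and Guo and Toulis (2023) for rate optimality of randomization tests in other models. For $t=0$ and $p\asymp n$, (\ref{D}) is the envelope that Onatski, Moreira and Hallin (2013) found for testing sphericity. Our proof of (\ref{D}) uses small subgraph conditioning (Janson, 1995) with the bipartite signed cycles of Banerjee and Ma (2018), together with a truncated second moment in the spirit of Perry et al.\ (2018). The term in $t$ requires a second family of cycles, which plays the role that paths play for spin glasses in a weak external field (Dey and Wu, 2023). A related programme for the location of a directional distribution was carried out by Paindaveine and Verdebout (2020). To our knowledge, the envelopes and optimality results obtained here for the eigenvector problem are new.

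Section \ref{SPre} fixes the notation and gives two preliminary lemmas. Section \ref{SNull} introduces the tests and establishes their finite-sample validity. Section \ref{SOpt} contains the power and optimality results. Section \ref{SEll} treats elliptical distributions, and Section \ref{SEnd} lists what remains open. Proofs are collected in the appendix.

\section{Preliminary results}\label{SPre}

Let $X_1,\ldots,X_n$ be independent $N_p(0,\Sigma)$ vectors, with $n,p\geq2$, and fix $\alpha\in(0,1)$. An unknown mean changes none of our Gaussian results. Indeed, the Helmert transformation produces $n-1$ independent centered observations, the limits of $t_n$ and $w_n$ are unaffected, and upper bounds on power obtained for a known mean remain valid.

We choose coordinates in which $\theta_1^0=(1,0,\ldots,0)'$, and split the $n\times p$ data matrix as $X=(Y,Z)$, with $Y\in\R^n$ and $Z\in\R^{n\times d}$. The matrices $\Sigma$ and $S=X'X/n$ are partitioned accordingly. With
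\[
b=\Sigma_{21}/\sqrt{\Sigma_{11}},\qquad \Omega=\Sigma_{22}-bb',\qquad a=n\|b\|^2,
\]
regressing $Z$ on $Y$ gives
\begin{equation}\label{reg}
Y=\sqrt{\Sigma_{11}}\,y,\qquad Z=yb'+G\Omega^{1/2},
\end{equation}
where the entries of $y\in\R^n$ and $G\in\R^{n\times d}$ are independent standard normal. We write $\|\cdot\|\op$ and $\|\cdot\|\F$ for the operator and Frobenius norms, and $\preceq$ for the Loewner order.

For $h>0$ and $\vartheta\in(0,\pi/2]$, put $c=\cos\vartheta$ and $s=\sin\vartheta$. The unrestricted and single-spiked hypotheses are
\begin{align*}
\cN&=\{\Sigma:\Sigma\theta_1^0=\lambda_1\theta_1^0\},\\
\cA&=\{\Sigma:\lambda_1/\lambda_2\geq1+h,\ |\theta_1'\theta_1^0|=c\},\\
\cN\spk&=\{\sigma^2(I_p+h_0\theta_1^0\theta_1^{0\prime}):\sigma>0,\ h_0\geq0\},\\
\cA\spk&=\{\sigma^2(I_p+h\theta\theta'):\sigma>0,\ \|\theta\|=1,\ |\theta'\theta_1^0|=c\}.
\end{align*}
Since power functions are continuous, allowing $\lambda_1=\lambda_2$ under the null hypothesis does not change the class of level-$\alpha$ tests. The maximin power, or \emph{envelope}, is
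\[
\beta_n=\sup\Big\{\inf_{\Sigma\in\cA}\E_\Sigma[\phi]\ :\ \sup_{\Sigma\in\cN}\E_\Sigma[\phi]\leq\alpha\Big\},
\]
where $\phi$ ranges over all possibly randomized tests. Replacing $(\cN,\cA)$ with $(\cN\spk,\cA\spk)$ defines $\beta_n\spk$, and $\beta_n\leq\beta_n\spk$. The competing tests may depend on $h$ and $\vartheta$.

In asymptotic statements, $n\to\infty$ and the dependence of $p,h,\vartheta$ on $n$ is implicit. Letting $\kappa_n=\sqrt n\,hc^2$, we have $t_n/w_n=\kappa_n/(1+\kappa_n/\sqrt n)$, so that
\begin{equation}\label{kappa}
\tfrac12\min(\kappa_n,\sqrt n)\leq t_n/w_n\leq\kappa_n .
\end{equation}
The first lemma says that single-spiked matrices have the weakest signal $a$ in $\cA$, and it bounds the noise $\Omega$.

\begin{Lem}\label{LReg}
Let $\Sigma\in\cA$ be scaled so that $\lambda_2=1$, and write $\theta_1=(c,su')'$, with $u$ a unit $d$-vector.
\begin{itemize}
\item[(i)] We have $a\geq t_n\sqrt d$, and $\Omega\preceq I_d+\omega uu'$ for some $\omega\geq0$ such that $\sqrt n\,\kappa_n\omega\leq a$.
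\item[(ii)] If $\Sigma\in\cA\spk$, then $a=t_n\sqrt d$, $b=\|b\|u$ and $\Omega=I_d+\omega uu'$, with $\omega=\sqrt{d/n}\,(w_n-t_n/\sqrt n)\geq0$.
\end{itemize}
\end{Lem}

Let $g\sim N_d(0,I_d)$, and let $q_\alpha=q_\alpha(\Omega)$ be the upper $\alpha$-quantile of $g'\Omega g$. Uniformity in the dimension will come from the following bounds.

\begin{Lem}\label{LQuad}
Assume that $\|\Omega\|\F=1$. There are an absolute constant $C$ and a constant $C_\alpha$, depending on $\alpha$ only, such that
\begin{itemize}
\item[(i)] $\PP\big[\,|\,\|\mu+\Omega^{1/2}g\|^2-x|\leq\delta\big]\leq C\sqrt\delta$ for all $\mu\in\R^d$, $x\in\R$ and $\delta>0$;
\item[(ii)] $q_{\alpha-\delta}-q_{\alpha+\delta}\leq C_\alpha\delta$ for $0<\delta\leq\min(\alpha,1-\alpha)/4$.
\end{itemize}
\end{Lem}

\section{Null results}\label{SNull}

Let $e=Y/\|Y\|$ and consider the statistic
\[
T=\|Z'e\|^2=n\|S_{21}\|^2/S_{11},
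\]
which involves neither sample eigenvalues nor a matrix inverse. Draw independent uniform signs $\varepsilon_1,\ldots,\varepsilon_n$, and put $e^*=(\varepsilon_1e_1,\ldots,\varepsilon_ne_n)'$ and $T^*=\|Z'e^*\|^2$. The sign-flip test $\phS$ rejects $\mathcal H_0$ when
\[
\hat\pi:=\PP[T^*>T\mid X]+U\,\PP[T^*=T\mid X]\leq\alpha ,
\]
where $U$ is an independent uniform variable on $[0,1]$ that breaks ties.

\begin{Theor}\label{TNull}
For any $n,p\geq2$ and any $\Sigma$ admitting $\theta_1^0$ as an eigenvector, hence for any $\Sigma\in\cN$, we have $\E_\Sigma[\phS]=\alpha$.
\end{Theor}

This is an instance of the classical randomization principle, and the real question is whether such a simple test loses power. The theorem itself reveals one blind spot: $\phS$ cannot tell the leading eigenvector from another eigenvector. To handle such alternatives, put $r=\min(n,d)^{1/4}$ and $\epsilon_n=\exp(-r^2/8)+\exp(-n/4)$, and let $\psi$ be the test that rejects when
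\begin{equation}\label{psi}
\|Z\|\op>\frac{\|Z\|\F}{\sqrt n}+\Big(1+\frac{4+2r}{\sqrt n}\Big)\|Y\| .
\end{equation}
Following the power enhancement principle of Fan, Liao and Yao (2015), let $\phi_+$ reject when $\hat\pi\leq\alpha-\epsilon_n$ or (\ref{psi}) holds. If $\epsilon_n\geq\alpha$, we set $\phi_+=\phS$ instead. The constants are chosen for simplicity and are conservative.

\begin{Theor}\label{TPlus}
For any $n,p\geq2$ and $\Sigma\in\cN$, we have $\E_\Sigma[\psi]\leq\epsilon_n$ and $\E_\Sigma[\phi_+]\leq\alpha$.
\end{Theor}

\section{Non-null and optimality results}\label{SOpt}

We first approximate the entire power function of $\phS$, uniformly over dimensions and covariance matrices. Define
\[
\Pi_n(\Sigma)=\PP\big[\|\sqrt n\,b+\Omega^{1/2}g\|^2>q_\alpha(\Omega)\big].
\]

\begin{Theor}\label{TPow}
As $n\to\infty$,
\[
\sup_{p\geq2}\sup_\Sigma\PP_\Sigma\big[\phS\neq\mathbb I[T>q_\alpha(\Omega)]\big]\to0
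\quad\text{and}\quad
\sup_{p\geq2}\sup_\Sigma\big|\E_\Sigma[\phS]-\Pi_n(\Sigma)\big|\to0 .
\]
\end{Theor}

Under the null sequences of PRV, $\Omega=\sigma^2I_d$, and the proof of their Theorem 3.1 shows that the statistic of $\phi_{\rm HPV}$ is $T/\sigma^2+\oP(1)$. In their setting, $\phS$ and $\phi_{\rm HPV}$ are therefore asymptotically equivalent under the null hypothesis and under contiguous alternatives.

We turn to the envelopes. Every sequence of problems has a subsequence along which $p$ is constant or diverges and $(t_n,w_n)$ converges in $[0,\infty]^2$. The next two theorems thus describe all possible behaviors of $\beta_n\spk$.

\begin{Theor}\label{TEnv}
Assume that $p\to\infty$, at an arbitrary rate, and that $(t_n,w_n)\to(t,w)\in[0,\infty]^2$.
\begin{itemize}
\item[(i)] If $t<\infty$ and $w<1$, then $\beta_n\spk\to\Phi(D-z_\alpha)$, where $D\geq0$ is given by (\ref{D}).
\item[(ii)] If $t=\infty$ or $w\geq1$, then $\beta_n\spk\to1$.
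\end{itemize}
\end{Theor}

Two sources of information enter (\ref{D}). The parameter $t$ measures the correlation between $Y$ and $Z$, and $w$ measures the part of the spike that lies in the orthogonal complement of $\theta_1^0$. They interact: a spike too weak to be detected consistently still multiplies the information $t^2/2$ by $1/(1-w^2)$. The term $-w^2/2$ is the cost of the unknown scale.

For fixed $p$, more notation is needed. Let $M$ be a symmetric $p\times p$ matrix whose entries on and above the diagonal are independent and centered normal, with variance $2$ on the diagonal and $1$ elsewhere. Given $v>0$ and $(c,s)$, put $\theta_u=(c,su')'$, $\rho=\max(c^2,1/p)$,
\begin{equation}\label{Lam}
J=\diag\Big(\rho,\frac{1-\rho}{d}I_d\Big),\qquad
\Lambda(M)=\E_u\Big[\exp\Big(\frac v2\tr\big[(\theta_u\theta_u'-J)M\big]\Big)\Big],
\end{equation}
where $u$ is uniform on the unit sphere of $\R^d$. Let $k_\alpha$ be the upper $\alpha$-quantile of $\Lambda(M)$. With $\hat\sigma^2=\tr(S_{22})/d$, let $\hat M$ be the symmetric matrix with blocks
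\[
\hat M_{11}=\sqrt n\Big(\frac{S_{11}}{\hat\sigma^2}-1\Big),\qquad
\hat M_{21}=\frac{\sqrt n\,S_{21}}{\hat\sigma\sqrt{S_{11}}},\qquad
\hat M_{22}=\sqrt n\Big(\frac{S_{22}}{\hat\sigma^2}-I_d\Big).
\]
Finally, let $\Psi_d(x)$ be the probability that a chi-square variable with $d$ degrees of freedom and non-centrality parameter $x$ exceeds the central upper $\alpha$-quantile $\chi^2_{d,1-\alpha}$.

\begin{Theor}\label{TFix}
Assume that $p$ is fixed and that $(t_n,w_n)\to(t,w)\in[0,\infty]^2$.
\begin{itemize}
\item[(i)] If $t<\infty$ and $w=0$, then $\beta_n\spk\to\Psi_d(t\sqrt d)$.
\item[(ii)] If $t=\infty$ or $w=\infty$, then $\beta_n\spk\to1$.
\item[(iii)] Otherwise, $\sqrt n\,h$ and $\vartheta$ have limits $v\in(0,\infty)$ and $\vartheta_\infty>0$. With $(c,s)=(\cos\vartheta_\infty,\sin\vartheta_\infty)$ in (\ref{Lam}), and for any unit vector $u$,
\[
\beta_n\spk\to\PP\big[\Lambda(M+v\theta_u\theta_u')>k_\alpha\big].
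\]
This limit is attained by the test that rejects when $\Lambda(\hat M)$ exceeds its upper $\alpha$-quantile under $\Sigma=I_p$, and this test has level $\alpha$ on $\cN\spk$. The limit is attained by $\phi_{\rm HPV}$ if and only if $p=2$ and $\vartheta_\infty\leq\pi/4$.
\end{itemize}
\end{Theor}

Part (iii) provides the optimal tests in the regime that PRV left open. These tests depend on the alternative, as do those used to prove Theorem \ref{TEnv}. No knowledge of the alternative is needed, however, when
\begin{equation}\label{cond}
w_n=o(1+t_n).
\end{equation}
By (\ref{kappa}), this holds if $\kappa_n\to\infty$. Since $w_n\leq\kappa_n/(c^2\sqrt d)$, a subsequence argument then shows that it holds for \emph{every} sequence of eigengaps as soon as $c^2\sqrt p\to\infty$. It also holds under the alternatives considered in regimes (i), (ii) and (iv) of PRV, for which $w_n\to0$.

\begin{Theor}\label{TOpt}
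\begin{itemize}
\item[(i)] Under (\ref{cond}), for any sequence of dimensions,
\[
\inf_{\Sigma\in\cA\spk}\E_\Sigma[\phS]=\beta_n\spk+o(1)=\Psi_d(t_n\sqrt d)+o(1).
\]
\item[(ii)] Under (\ref{cond}), if $p\to\infty$, then
\[
\inf_{\Sigma\in\cA}\E_\Sigma[\phS]=\beta_n+o(1)=\Phi\big(t_n/\sqrt2-z_\alpha\big)+o(1),
\]
and the same holds for $\phi_+$.
\item[(iii)] If $p\to\infty$, and if $t_n\to\infty$ or $\liminf w_n>1$, then $\inf_{\Sigma\in\cA\spk}\E_\Sigma[\phi_+]\to1$.
\end{itemize}
\end{Theor}

By part (ii), $\phS$ is asymptotically maximin with unrestricted spectra under both hypotheses. Its guaranteed power equals that of the best test designed for the single-spiked model with known $h$ and $\vartheta$. By part (iii), $\phi_+$ is in addition consistent in all cases of Theorem \ref{TEnv}(ii), except possibly on the boundary $w=1$, $t<\infty$.

As an illustration, fix $\vartheta\in(0,\pi/2)$ and let $p\to\infty$ with $p=o(n^2)$. For $h=xp^{1/4}/\sqrt n$, with $x>0$ fixed, both $\beta_n$ and the minimal power of $\phS$ over $\cA$ converge to
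\[
\Phi\Big(\frac{x^2\sin^2(2\vartheta)}{4\sqrt2}-z_\alpha\Big).
\]
This eigengap is smaller by a factor of order $p^{1/4}$ than the threshold $\sqrt{p/n}$. For $p\asymp n$, the leading sample eigenvector is then asymptotically orthogonal to $\theta_1$ (Paul, 2007), and the theory of Bao et al.\ (2022) does not apply.

\section{Extension to the elliptical case}\label{SEll}

The calibration of $\phS$ uses only a reflection symmetry, so that no kurtosis correction is required away from the Gaussian model.

\begin{Theor}\label{TEll}
Let $X_i=\Sigma^{1/2}\xi_i$, $i=1,\ldots,n$, where the $\xi_i$ are independent, spherically symmetric about the origin, and almost surely non-zero. If $\Sigma\in\cN$, then $\phS$ rejects with probability exactly $\alpha$, for all $n,p\geq2$.
\end{Theor}

The $\xi_i$ need not have any moments or a common distribution. By comparison, Theorem 5.1 of PRV is asymptotic and requires fixed $p$ and finite fourth moments, but it allows an unknown center. With an unknown common center, Theorem \ref{TEll} can be applied to the differences $X_{2i}-X_{2i-1}$, at the price of halving the sample size. The theorem does not cover $\phi_+$.

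\section{Wrap up and perspectives}\label{SEnd}

We determined the asymptotic maximin power for testing a principal direction in the single-spiked Gaussian model, for all sequences of dimensions, eigengaps and angles. We also showed that an exact test attains it under (\ref{cond}), and that in high dimension this test remains optimal for unrestricted spectra.

Some questions remain. When (\ref{cond}) fails, which for large $p$ requires $\theta_1$ to be nearly orthogonal to $\theta_1^0$, we have computed $\beta_n\spk$ but not the unrestricted envelope $\beta_n$. Our power results are Gaussian, and high-dimensional envelopes under heavy tails are still to be found. Finally, the power approximations are asymptotic, and we have not assessed their accuracy numerically.

\appendix

\section{Technical proofs for Section \ref{SPre}}

\begin{proof}[Proof of Lemma \ref{LReg}]
Let $H=\lambda_1-1\geq h$ and $\pi_j=(\theta_j'\theta_1^0)^2$, so that $\pi_1=c^2$ and $\sum_j\pi_j=1$. Then
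\[
\|\Sigma_{21}\|^2=\sum_j\pi_j\lambda_j^2-\Big(\sum_j\pi_j\lambda_j\Big)^2=\sum_{j<k}\pi_j\pi_k(\lambda_j-\lambda_k)^2\geq c^2s^2H^2 .
\]
Since $\Sigma\preceq I_p+H\theta_1\theta_1'$, we have $\Sigma_{11}\leq1+Hc^2$, hence $a\geq nH^2c^2s^2/(1+Hc^2)$. This bound is nondecreasing in $H$, which gives $a\geq t_n\sqrt d$. The identity $x'\Omega x=\min_{z\in\R}(z,x')\Sigma(z,x')'$ shows that $\Omega$ is monotone in $\Sigma$. Therefore $\Omega\preceq I_d+\omega uu'$ with $\omega=Hs^2/(1+Hc^2)$, and $a\geq nHc^2\omega\geq\sqrt n\,\kappa_n\omega$. If $\Sigma=I_p+h\theta_1\theta_1'$, then $\Sigma_{21}=hcs\,u$, all these inequalities are equalities, and $\omega=hs^2-\|b\|^2$. This yields (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{LQuad}]
(i) Carbery and Wright (2001) proved that every non-zero polynomial $f$ of degree at most two satisfies $\PP[|f(g)|\leq\delta(\E f^2(g))^{1/2}]\leq C\sqrt\delta$, with $C$ absolute. The polynomial at hand has variance $2+4\mu'\Omega\mu\geq1$.

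(ii) The set $\{(z,x):z'\Omega z\leq x\}$ is convex, and marginals of log-concave functions are log-concave (Pr\'ekopa, 1973). Hence $x\mapsto\log\PP[g'\Omega g\leq x]$ is concave. Comparing its slopes over $[q_{\alpha+\delta},q_{\alpha-\delta}]$ and $[q_{\alpha+\delta},q_{\alpha/2}]$ gives
\[
q_{\alpha-\delta}-q_{\alpha+\delta}\leq(q_{\alpha/2}-q_{\alpha+\delta})\,
\frac{\log\{(1-\alpha+\delta)/(1-\alpha-\delta)\}}{\log\{(1-\alpha/2)/(1-\alpha)\}} .
\]
As $g'\Omega g$ has variance $2$, Chebyshev's inequality bounds the first factor in terms of $\alpha$ only.
\end{proof}

\section{Technical proofs for Section \ref{SNull}}

\begin{proof}[Proof of Theorem \ref{TNull}]
Here $\Sigma_{21}=0$, so the law of $X$ is invariant under sign changes of the entries of $Y$. Given $Z$ and $|Y_1|,\ldots,|Y_n|$, the signs of the $Y_i$ are thus independent and uniform, and the conditional law of $T$ is the law of $T^*$ given $X$. Hence $\hat\pi$ is a randomized probability integral transform, and is uniform on $[0,1]$.
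\end{proof}

\begin{proof}[Proof of Theorem \ref{TPlus}]
By scale invariance, take $\lambda_1=1$. Then $Y=y$ and $Z=G\Sigma_{22}^{1/2}$, with $\Sigma_{22}\preceq I_d$. The Chevet--Gordon inequality (Gordon, 1985) states that $\E\|AGB\|\op\leq\|A\|\op\|B\|\F+\|A\|\F\|B\|\op$ for deterministic $A$ and $B$. Thus $\E\|Z\|\op\leq(\tr\Sigma_{22})^{1/2}+\sqrt n$. By the Gaussian Poincar\'e inequality, $\|Z\|\F$ and $\|Y\|$ have variance at most one, so $\E\|Z\|\F\geq(n\tr\Sigma_{22})^{1/2}-1$ and $\E\|Y\|\geq\sqrt n-1$. Consequently,
\[
V=\|Z\|\op-\|Z\|\F/\sqrt n-\|Y\|
\]
has mean at most $2$. As a function of $(y,G)$, it is Lipschitz with constant $\{(1+n^{-1/2})^2+1\}^{1/2}\leq2$, and Gaussian concentration gives $\PP[V>2+r]\leq\exp(-r^2/8)$. If (\ref{psi}) holds, then $V>2+r$ or $\|Y\|^2<n/4$. By Chernoff's bound, the last event has probability at most $(\exp(3/4)/4)^{n/2}\leq\exp(-n/4)$. This proves the first claim. The second follows because $\hat\pi$ is uniform.
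\end{proof}

\section{Technical proofs for Section \ref{SOpt}}

\begin{proof}[Proof of Theorem \ref{TPow}]
It suffices to treat an arbitrary sequence $(p_n,\Sigma_n)$. After rescaling and passing to a subsequence, we may assume that $\|\Omega\|\F=1$ and that $a$ is bounded or tends to infinity. By (\ref{reg}),
\[
T=\big\|\,\|y\|b+\Omega^{1/2}g\big\|^2,\qquad T^*=\big\|(y'e^*)b+\Omega^{1/2}g^*\big\|^2,
\]
where each of $g=G'e$ and $g^*=G'e^*$ is standard normal and independent of $(y,\varepsilon)$. Since $e$ is uniform on the sphere and independent of $\|y\|$, we have $\E\sum_ie_i^4=3/(n+2)$ and $\E(y'e^*)^2=3n/(n+2)\leq3$.

If $a\to\infty$, then $T-\tr\Omega=a(1+\oP(1))$, whereas $T^*-\tr\Omega=\OP(1+a/n)$ and $q_\alpha-\tr\Omega=O(1)$. Thus $\E\hat\pi\leq\PP[T^*\geq T]\to0$ and $\PP[T>q_\alpha]\to1$. In the same way $\Pi_n\to1$, and both claims follow.

Assume now that $a$ is bounded. Then $T=W+\oP(1)$ and $T^*=W^*+\oP(1)$, with $W=\|\sqrt n\,b+\Omega^{1/2}g\|^2$ and $W^*=g^{*\prime}\Omega g^*$. For a deterministic sequence $x=x_n$, Lemma \ref{LQuad}(i) implies that $\PP[T^*>x\mid X]-\PP[W^*>x\mid X]\to0$ in $L^1$. Let $f(z)=\mathbb I[z'\Omega z>x]$, and build $\tilde g^*$ from an independent copy $\tilde\varepsilon$ of the signs. Then
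\[
{\rm Var}\big(\PP[W^*>x\mid X]\big)={\rm Cov}\big(f(g^*),f(\tilde g^*)\big).
\]
Given $(y,\varepsilon,\tilde\varepsilon)$, the vectors $g^*$ and $\tilde g^*$ are jointly Gaussian, standard, with cross-covariance $\varrho I_d$, where $\varrho=\sum_i\varepsilon_i\tilde\varepsilon_ie_i^2$. The conditional covariance is $\sum_{k\geq1}\varrho^k\E f_k^2(g)$, where $f_k$ is the Hermite component of $f$ of degree $k$. As $f$ is even, $f_1=0$, and this sum is at most $\varrho^2/4$. The conditional means are constant and $\E\varrho^2=3/(n+2)$, so the variance tends to zero.

For each small $\delta>0$, it follows that $\PP[T^*>q_{\alpha\pm\delta}\mid X]\to\alpha\pm\delta$ in probability. With probability tending to one, $\phS$ therefore rejects if $T>q_{\alpha-\delta}$ and accepts if $T\leq q_{\alpha+\delta}$. By Lemma \ref{LQuad},
\[
\limsup\PP[q_{\alpha+\delta}<T\leq q_{\alpha-\delta}]\leq C\sqrt{(C_\alpha+1)\delta}.
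\]
Letting $\delta\to0$ proves the first claim. The second follows, since Lemma \ref{LQuad}(i) also gives $\PP[T>q_\alpha]-\PP[W>q_\alpha]\to0$.
\end{proof}

The next two lemmas provide the power statements needed below.

\begin{Lem}\label{LPow}
Let $\Sigma=\Sigma_n\in\cA$.
\begin{itemize}
\item[(i)] If $t_n\to\infty$ and $\kappa_n\to\infty$, then $\E_\Sigma[\phS]\to1$.
\item[(ii)] If $d\to\infty$, $t_n\to t<\infty$ and $w_n\to0$, then $\liminf\E_\Sigma[\phS]\geq\Phi(t/\sqrt2-z_\alpha)$.
\item[(iii)] If $\Sigma\in\cA\spk$ and $t_n,w_n$ are bounded, then $\E_\Sigma[\phS]=\Psi_d(t_n\sqrt d)+o(1)$.
\end{itemize}
\end{Lem}

\begin{proof}
Take $\lambda_2=1$. By Theorem \ref{TPow}, we may work with $\Pi_n$. As seen in its proof, $\Pi_n\to1$ if $a/\|\Omega\|\F\to\infty$. When $t_n>0$, Lemma \ref{LReg}(i) gives
\begin{equation}\label{norms}
\frac{\|\Omega\|\F}{a}\leq\frac1{t_n}+\frac1{\sqrt n\,\kappa_n},\qquad
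\frac{\|\Omega\|\op}{a}\leq\frac1{t_n\sqrt d}+\frac1{\sqrt n\,\kappa_n},
\end{equation}
which proves (i).

(ii) Among the translates of a symmetric convex set, the centered one has the largest measure under a centered Gaussian law (Anderson, 1955). Hence $\Pi_n\geq\alpha$, which settles the case $t=0$. If $t>0$, then $\kappa_n\to\infty$ by (\ref{kappa}). In view of (\ref{norms}), we may assume that $a/\|\Omega\|\F\to t'\in[t,\infty]$, and only $t'<\infty$ remains to be treated. In that case $\|\Omega\|\op=o(\|\Omega\|\F)$, so $(g'\Omega g-\tr\Omega)/(\sqrt2\|\Omega\|\F)$ is asymptotically standard normal by Lyapunov's theorem. The cross term $2\sqrt n\,b'\Omega^{1/2}g$ has variance at most $4a\|\Omega\|\op=o(\|\Omega\|\F^2)$. Thus $\Pi_n\to\Phi(t'/\sqrt2-z_\alpha)$.

(iii) By Lemma \ref{LReg}(ii), $a=t_n\sqrt d$ and $\omega=o(\sqrt d)$. Replacing $\Omega$ with $I_d$ changes $g'\Omega g$ and $\|\sqrt n\,b+\Omega^{1/2}g\|^2$ by $\OP(\omega+\sqrt{a\omega})=\oP(\sqrt d)$. By Lemma \ref{LQuad}, applied to $I_d/\sqrt d$, this changes $q_\alpha$ by $o(\sqrt d)$ and $\Pi_n$ by $o(1)$.
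\end{proof}

\begin{Lem}\label{LPsi}
If $d\to\infty$, $\kappa_n=O(1)$ and $w_n\to w\in(1,\infty]$, then $\inf_{\Sigma\in\cA\spk}\E_\Sigma[\psi]\to1$.
\end{Lem}

\begin{proof}
By invariance, take $\sigma=1$ and $u=(1,0,\ldots,0)'$. Put $\gamma=hs^2$ and $N=n\gamma=w_n\sqrt{nd}$. The entries of $Z$ are independent and centered normal, with variance $1+\gamma$ in the first column and $1$ elsewhere. Apply Householder reflections alternately on the left and on the right, as in Silverstein (1985); those on the right do not involve the first column. This turns $Z$ into an upper bidiagonal matrix $B$ with the same singular values, such that
\[
B_{11}^2\sim(1+\gamma)\chi^2_n,\qquad B_{kk}^2\sim\chi^2_{n-k+1}\quad(k\geq2),\qquad B_{k,k+1}^2\sim\chi^2_{d-k},
\]
all entries being nonnegative. For fixed $K$, the upper left $K\times K$ block of $(BB'-(n+d)I_n)/N$ converges in probability to the tridiagonal matrix with diagonal $(1,0,\ldots,0)$ and off-diagonal entries $1/w$. Its Rayleigh quotient at $(1,w^{-1},\ldots,w^{-K+1})'$ tends to $1+w^{-2}$ as $K\to\infty$. Hence
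\[
\|Z\|\op^2\geq n+d+N(1+w^{-2}-\oP(1)).
\]
Write the right-hand side of (\ref{psi}) as $V_1+V_2$. Since $\gamma\geq\sqrt{d/n}$ eventually, $V_1^2=d+\OP(\gamma)$, so $V_1=\sqrt d+\OP(\sqrt\gamma)$. Since $\Sigma_{11}=1+\kappa_n/\sqrt n$, we have $V_2=\sqrt n+\OP(r)$. Therefore
\[
(V_1+V_2)^2=n+d+2\sqrt{nd}+\OP\big(\gamma+\sqrt N+r\sqrt n+r\sqrt d\big)=n+d+N(2/w+\oP(1)).
\]
The result follows from $1+w^{-2}>2/w$.
\end{proof}

We now prepare the proof of Theorem \ref{TEnv}. Let $\PP_n$ be the law of $X$ under $\Sigma=\diag(1+hc^2,I_d)\in\cN\spk$. Let $\QQ_n$ be the mixture of the laws associated with $I_p+h\theta_u\theta_u'\in\cA\spk$, where $\theta_u=(c,su')'$ and $u$ is uniform on the sphere. The law of $Y$ is the same under $\PP_n$ and $\QQ_n$. Put $R=O(e)Z$, where $O(e)$ is an orthogonal matrix with first row $e'$, chosen as a measurable function of $e$. By (\ref{reg}) and Lemma \ref{LReg}(ii), the pair $(y,R)$ can be represented through
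\begin{equation}\label{model}
R=G\ \text{ under }\PP_n,\qquad R=mu'+G\ \text{ under }\QQ_n,\qquad m=(\|b\|\,\|y\|,0,\ldots,0)'+\sqrt\omega f,
\end{equation}
where $y,f,G,u$ are independent and $y,f,G$ have independent standard normal entries. Write $m_*^2=\sum_{i\geq2}m_i^2$. In the next two lemmas, we assume that $d\to\infty$ and that $t$ and $w$ are finite. Lemma \ref{LReg}(ii) then gives
\begin{equation}\label{mass}
m_1^2/\sqrt d\to t\quad\text{and}\quad m_*^2/\sqrt{nd}\to w\quad\text{in probability.}
\end{equation}

Consider the complete bipartite graph on the $n$ rows and $d$ columns of $R$. Call a vertex \emph{ordinary} if it is not row $1$. For $k\geq2$, a \emph{$k$-cycle} is a cycle through $k$ distinct rows and $k$ distinct columns, and its weight is the product of the $R_{ij}$ over its $2k$ edges. A \emph{$1$-cycle} is a single edge $(i,j)$, with weight $(R_{ij}^2-1)/\sqrt2$. Let $A_k$ be the sum of the weights of the $k$-cycles that contain row $1$, divided by the square root of their number. Define $B_k$ in the same way from the $k$-cycles that avoid row $1$; empty sums are set to zero. For $k\geq2$, these numbers of cycles are asymptotic to $n^{k-1}d^k/2$ and $(nd)^k/(2k)$. With the convention $0^0=1$, put
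\[
\mu_k=\frac{t\,w^{k-1}}{\sqrt2},\qquad\nu_k=\frac{w^k}{\sqrt{2k}}.
\]

\begin{Lem}\label{LCyc}
For each $K$, the vector $(A_k,B_k)_{k\leq K}$ is asymptotically normal with identity covariance matrix. Its asymptotic mean is zero under $\PP_n$ and $(\mu_k,\nu_k)_{k\leq K}$ under $\QQ_n$.
\end{Lem}

\begin{proof}
\emph{Under $\PP_n$.} A mixed moment of order $\ell$ is a normalized sum over $\ell$-tuples of cycles. Let $i_0$ and $j_0$ be the total numbers of ordinary rows and of columns in such a tuple, counted with multiplicity. The normalization is of exact order $n^{i_0/2}d^{j_0/2}$. The expected product of the weights is bounded, and it vanishes unless each edge used belongs to at least two of the cycles. Each vertex used then also belongs to at least two of them. If some ordinary vertex belongs to three or more, at most $i_0/2$ ordinary rows and $j_0/2$ columns are used, and one of these bounds improves by $1/2$. Such tuples contribute $O(\min(n,d)^{-1/2})$.

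In the remaining tuples, each ordinary vertex used, hence each edge used, belongs to exactly two cycles. Two edges that meet at an ordinary vertex belong to the same two cycles. Any two edges of a cycle are linked by a chain of its edges meeting at ordinary vertices, so the cycles coincide in pairs. Distinct pairs share no ordinary vertex, hence no edge, and the expected product is one. Paired cycles come from the same statistic, and for each such pairing the number of tuples is asymptotic to the normalization. The moment thus converges to the number of these pairings, which is the corresponding moment of independent standard normal variables.

\emph{Under $\QQ_n$.} We show that $A_k(R)=A_k(G)+\mu_k+\oP(1)$ and $B_k(R)=B_k(G)+\nu_k+\oP(1)$. For $k=1$, this follows from (\ref{mass}) and
\[
A_1(R)-A_1(G)=\frac{m_1^2+\OP(|m_1|)}{\sqrt{2d}},\qquad
B_1(R)-B_1(G)=\frac{m_*^2+\OP(m_*)}{\sqrt{2(n-1)d}} .
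\]
For $k\geq2$, write the sum over cycles as a sum over injective labelings of a fixed $k$-cycle. For $A_k$, a specified vertex is labeled as row $1$ and each cycle is counted twice. For $B_k$, each cycle is counted $2k$ times. Expand $\prod(G_{ij}+m_iu_j)$ according to the set $F$ of edges at which $G_{ij}$ is selected. The full set gives $A_k(G)$ or $B_k(G)$.

Consider $F=\emptyset$. Since $\sum_ju_j^4$ and $\sum_{i\geq2}f_i^4/(\sum_{i\geq2}f_i^2)^2$ are $\oP(1)$, the sum over labelings is $m_1^2m_*^{2k-2}(1+\oP(1))$ for $A_k$ and $m_*^{2k}(1+\oP(1))$ for $B_k$. By (\ref{mass}), the normalized terms converge in probability to $\mu_k$ and $\nu_k$.

Let finally $F$ be neither empty nor full. For a vertex $z$ of the fixed cycle, let $\delta_z\in\{0,1,2\}$ be its degree in $F$. Put $(N_z,x_z)=(1,m_1^2)$ if $z$ is row $1$, $(N_z,x_z)=(n,m_*^2)$ if $z$ is another row, and $(N_z,x_z)=(d,1)$ if $z$ is a column. The number of cycles is of exact order $\prod_zN_z$. Group the labelings according to their restriction to $\{z:\delta_z>0\}$. Each restriction determines a multilinear monomial in $G$, each monomial arises from a bounded number of restrictions, and distinct monomials are orthonormal. The coefficient of a restriction is, in absolute value, at most $\prod_{\delta_z=0}x_z$ times the product of the $|m_i|$ or $|u_j|$ at the vertices with $\delta_z=1$. Given $(m,u)$, the second moment of the normalized term is thus at most a constant times
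\[
\frac{\prod_{\delta_z=2}N_z\prod_{\delta_z=1}x_z\prod_{\delta_z=0}x_z^2}{\prod_zN_z}
=\prod_z\Big(\frac{x_z}{\sqrt{N_z}}\Big)^{2-\delta_z}\prod_{\delta_z=1}N_z^{-1/2}.
\]
By (\ref{mass}), $x_z/\sqrt{N_z}$ is $\OP(\sqrt d)$ for every row, and it equals $1/\sqrt d$ for every column. The exponent $2-\delta_z$ counts the edges outside $F$ at $z$, and each such edge joins a row to a column. The first product on the right is therefore $\OP(1)$. At least two vertices have $\delta_z=1$, and one of them is ordinary, so the second product is at most $\min(n,d)^{-1/2}$. The term is $\oP(1)$, which completes the proof.
\end{proof}

\begin{Lem}\label{LLik}
Assume that $w<1$. Let $\xi_k,\zeta_k$, $k\geq1$, be independent standard normal variables, and put
\[
\Delta^2=\sum_{k\geq1}(\mu_k^2+\nu_k^2)=\frac{t^2}{2(1-w^2)}-\frac12\log(1-w^2),\qquad
L=\exp\Big(\sum_{k\geq1}(\mu_k\xi_k+\nu_k\zeta_k)-\frac{\Delta^2}2\Big).
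\]
Then, under $\PP_n$, the pair $(d\QQ_n/d\PP_n,B_1)$ converges weakly to $(L,\zeta_1)$.
\end{Lem}

\begin{proof}
By (\ref{model}), $L_n:=d\QQ_n/d\PP_n=\E_{f,u}[\exp(m'Ru-\|m\|^2/2)]$, where $(y,R)$ is held fixed. By (\ref{mass}), there are sequences $\bar t_n\to t$ and $\bar w_n\to w$ such that
\[
\mathcal E=\big\{m_1^2\leq\bar t_n\sqrt d,\ \ m_*^2\leq\bar w_n\sqrt{(n-1)d}\big\}
\]
has probability tending to one. Define $\bar L_n$ by inserting $\mathbb I[\mathcal E]$ in the expectation defining $L_n$. Then $\E_{\PP_n}|L_n-\bar L_n|=\PP[\mathcal E^c]\to0$.

Let tildes refer to an independent copy of $(f,u)$, with the same $y$. A coordinate $\varrho$ of a uniform unit vector in $\R^k$ satisfies $\E\exp(x\varrho)\leq\exp(x^2/(2k))$, as a comparison of even moments shows. Integrating over $R$ and then over $(u,\tilde u)$, and introducing an independent standard normal variable $\xi$, we get
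\[
\E_{\PP_n}[\bar L_n^2]=\E\big[\mathbb I[\mathcal E\cap\tilde{\mathcal E}]\exp\{(m'\tilde m)(u'\tilde u)\}\big]
\leq\E\big[\mathbb I[\mathcal E\cap\tilde{\mathcal E}]\exp(\xi\,m'\tilde m/\sqrt d)\big].
\]
Now $m'\tilde m=m_1\tilde m_1+m_*\tilde m_*\varrho$, where $\varrho$ is as above with $k=n-1$ and is independent of $(m_1,\tilde m_1,m_*,\tilde m_*)$. Integrating over $\varrho$ and then over $\xi$ yields, once $\bar w_n<1$,
\begin{align*}
\E_{\PP_n}[\bar L_n^2]&\leq\E\Big[\mathbb I[\mathcal E\cap\tilde{\mathcal E}]\exp\Big(\frac{\xi m_1\tilde m_1}{\sqrt d}+\frac{\xi^2\bar w_n^2}2\Big)\Big]\\
&\leq(1-\bar w_n^2)^{-1/2}\exp\Big(\frac{\bar t_n^{\,2}}{2(1-\bar w_n^2)}\Big)\to\exp(\Delta^2).
\end{align*}
In particular, $(L_n)$ is uniformly integrable under $\PP_n$.

The sequence $(L_n,A_1,B_1,A_2,B_2,\ldots)$ is tight in $\R^{\mathbb N}$. By Lemma \ref{LCyc}, any weak limit point has the form $(L_\infty,\xi_1,\zeta_1,\ldots)$, and Fatou's lemma gives $\E L_\infty^2\leq\exp(\Delta^2)=\E L^2$. For a bounded continuous function $\chi$ of finitely many coordinates, uniform integrability and Lemma \ref{LCyc} give
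\[
\E[L_\infty\chi(\xi_1,\zeta_1,\ldots)]=\lim\E_{\QQ_n}[\chi(A_1,B_1,\ldots)]=\E[L\,\chi(\xi_1,\zeta_1,\ldots)].
\]
Thus $L$ is the conditional expectation of $L_\infty$ given the $\xi_k$ and $\zeta_k$. Hence $\E(L_\infty-L)^2=\E L_\infty^2-\E L^2\leq0$, so that $L_\infty=L$ almost surely.
\end{proof}

We will use the Neyman--Pearson bound in the following form. Let $L_n$ and $L_n'$ be the densities, with respect to a reference probability measure, of $\QQ_n$ and of a law from $\cN\spk$. For any $k\geq0$ and any test $\phi$ of level $\alpha$, we have $\E[\phi L_n]\leq k\alpha+\E[\phi(L_n-kL_n')]$. Therefore
\begin{equation}\label{NP}
\beta_n\spk\leq k\alpha+\E[(L_n-kL_n')_+].
\end{equation}
If $(L_n,L_n')$ converges weakly to $(L,L')$ with $\E L=1$, then $(L_n)$ is uniformly integrable, and the right-hand side converges to $k\alpha+\E[(L-kL')_+]$.

\begin{proof}[Proof of Theorem \ref{TEnv}]
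\emph{Upper bound in (i).} Put $\eta=w/\sqrt{nd}$, and let $L_n'$ be the density, with respect to $\PP_n$, of the law associated with
\[
\diag\big(\max(1+hc^2,1+\eta),(1+\eta)I_d\big)\in\cN\spk .
\]
The variance of the $Y_i$ is multiplied by a factor in $[1,1+\eta]$. As $\sqrt n\,\eta\to0$, this contributes $\oP(1)$ to $\log L_n'$. Under $\PP_n$, we thus have
\[
\log L_n'=-\frac{nd}2\log(1+\eta)+\frac{\eta\|R\|\F^2}{2(1+\eta)}+\oP(1)=\nu_1B_1-\frac{\nu_1^2}2+\oP(1).
\]
By Lemma \ref{LLik}, $(L_n,L_n')$ converges weakly to $(L,L')$, with $L'=\exp(\nu_1\zeta_1-\nu_1^2/2)$. Since $D^2=\Delta^2-\nu_1^2$, we can write $L=L'\exp(D\xi-D^2/2)$, with $\xi$ standard normal and independent of $L'$. Taking $k=\exp(Dz_\alpha-D^2/2)$ in (\ref{NP}) gives
\[
\limsup\beta_n\spk\leq k\alpha+\E\big[(\exp(D\xi-D^2/2)-k)_+\big]=\Phi(D-z_\alpha).
\]

\emph{Lower bound for finite $t$ and $w$.} The case $t=w=0$ is trivial, so we exclude it. Let $\tilde\sigma^2$ be the mean of the $R_{ij}^2$ over $i\geq2$ and all $j$, and let $\Gamma$ be an independent Haar orthogonal $d\times d$ matrix. For $K\geq2$, put
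\[
V_K=\sum_{k=1}^K\mu_kA_k(R\Gamma/\tilde\sigma)+\sum_{k=2}^K\nu_kB_k(R\Gamma/\tilde\sigma),\qquad
D_K^2=\sum_{k=1}^K\mu_k^2+\sum_{k=2}^K\nu_k^2>0 .
\]
Under any $\Sigma\in\cN\spk$, the matrix $R\Gamma/\tilde\sigma$ is distributed as $R/\tilde\sigma$ is under $\PP_n$. Under any $\Sigma\in\cA\spk$, it is distributed as $R/\tilde\sigma$ is under $\QQ_n$. Under both $\PP_n$ and $\QQ_n$, we have $B_1=\OP(1)$, that is, $\tilde\sigma^2=1+\OP((nd)^{-1/2})$. The statistics with $k\geq2$ are homogeneous, and $A_1(R/\tilde\sigma)=\tilde\sigma^{-2}A_1(R)+\sqrt{d/2}\,(\tilde\sigma^{-2}-1)$. Dividing by $\tilde\sigma$ thus changes each statistic entering $V_K$ by $\oP(1)$.

By Lemma \ref{LCyc}, $V_K$ is asymptotically $N(0,D_K^2)$ on $\cN\spk$ and $N(D_K^2,D_K^2)$ on $\cA\spk$. Rejecting when $V_K$ exceeds its exact null upper $\alpha$-quantile shows that $\liminf\beta_n\spk\geq\Phi(D_K-z_\alpha)$. As $K\to\infty$, $D_K$ tends to $D$ if $w<1$ and to infinity if $w\geq1$.

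\emph{The case $t+w=\infty$.} Along a subsequence, $\kappa_n$ tends to infinity or is bounded. In the first case, $t=\infty$ by (\ref{kappa}), and Lemma \ref{LPow}(i) applies. In the second case, $w=\infty$ by (\ref{kappa}), and Lemma \ref{LPsi} applies to the test $\psi$, whose size is at most $\epsilon_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TFix}]
(i) The lower bound follows from Lemma \ref{LPow}(iii). For the upper bound, define $\QQ_n^0$ by replacing $m$ with $(\sqrt a,0,\ldots,0)'$ in (\ref{model}). Given $(y,u)$, the Kullback--Leibler divergence of the law of $R$ under $\QQ_n$ from its law under $\QQ_n^0$ is
\[
\frac{a(\|y\|-\sqrt n)^2}{2n}+\frac n2\big(\omega-\log(1+\omega)\big).
\]
Its expectation is $O(1/n+w_n^2)=o(1)$, so the total variation distance between $\QQ_n$ and $\QQ_n^0$ tends to zero. Writing $R_1'$ for the first row of $R$, the density $d\QQ_n^0/d\PP_n=\E_u\exp(\sqrt a\,u'R_1-a/2)$ is a nondecreasing function of $\|R_1\|$. By the Neyman--Pearson lemma, no test of level $\alpha$ under $\PP_n$ has power above $\Psi_d(a)=\Psi_d(t_n\sqrt d)$ under $\QQ_n^0$.

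(ii) Pass to a subsequence as in the previous proof. If $\kappa_n\to\infty$, Lemma \ref{LPow}(i) applies. If $\kappa_n$ is bounded, then $\sqrt n\,hs^2\to\infty$. Reject when $\|Z\|\F^2/(d\|Y\|^2)$ exceeds the upper $\alpha$-quantile of the $F_{nd,n}$ distribution, which is $1+O(n^{-1/2})$. This test has level $\alpha$ on $\cN\spk$. On $\cA\spk$, its statistic is $(1+hs^2/d)(1+\OP(n^{-1/2}))$, so its power tends to one.

(iii) Here $\kappa_n\to t/w$ and $\sqrt n\,hs^2\to w\sqrt d$, which gives the limits $v$ and $\vartheta_\infty$. From now on, $(c,s)$ refers to $\vartheta_\infty$. The matrix $H_u=\theta_u\theta_u'-J$ has trace zero and upper left entry $c^2-\rho\leq0$. Hence $\Lambda$ is unchanged by adding a multiple of $I_p$ to its argument, and is nonincreasing in the upper left entry. Moreover $\tr[H_uJ]=0$, both for $\rho=c^2$ and for $\rho=1/p$, so that $\Lambda(M+vJ)=\Lambda(M)$. Since $J$ has full rank, $H_u\neq0$, and $\Lambda$ is a non-constant analytic function. The law of $\Lambda(M)$ thus has no atoms and its support is an interval, so $k_\alpha$ is uniquely defined.

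Put $M_n=\sqrt n(S-I_p)$. Under $\Sigma=I_p+H_n/\sqrt n$ with $H_n\to H$, the matrix $M_n$ converges weakly to $M+H$. Under $\Sigma=I_p$, a Taylor expansion shows that the log-likelihood ratio of $I_p+H/\sqrt n$ to $I_p$ is $\tr[HM_n]/2-\tr[H^2]/4+\oP(1)$, uniformly over bounded sets of symmetric matrices $H$. Since $\rho\geq1/p$, the matrix $I_p+vJ/\sqrt n$ belongs to $\cN\spk$. Apply (\ref{NP}) to this null matrix, with the law under $I_p$ as the reference measure. The limits $L$ and $L'$ are the densities of $M+v\theta_u\theta_u'$ (with $u$ uniform) and of $M+vJ$ with respect to the law of $M$. They satisfy $L=C_0\Lambda(M)L'$ for a constant $C_0>0$, and $\E[L'\,\mathbb I[\Lambda(M)>k_\alpha]]=\alpha$. The choice $k=C_0k_\alpha$ gives
\[
\limsup\beta_n\spk\leq\E\big[L\,\mathbb I[\Lambda(M)>k_\alpha]\big]=\PP\big[\Lambda(M+v\theta_u\theta_u')>k_\alpha\big].
\]
By rotation invariance, the last probability is the same for every fixed $u$.

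The statistic $\Lambda(\hat M)$ is invariant under rescaling of $X$ and under right multiplication of $Z$ by an orthogonal matrix, so its law is constant on $\cA\spk$. Multiplying $Y$ by a factor larger than one increases $\hat M_{11}$ and leaves the other blocks unchanged. The rejection probability on $\cN\spk$ is therefore largest at $I_p$, and the test has level $\alpha$. Whenever $M_n=\OP(1)$, we have $\hat M=M_n-\sqrt n(\hat\sigma^2-1)I_p+\oP(1)$, hence $\Lambda(\hat M)=\Lambda(M_n)+\oP(1)$. The critical value thus converges to $k_\alpha$, and the power converges to the upper bound above.

By Theorem 4.3 of PRV, rewritten in terms of $\vartheta_\infty$, the limiting power of $\phi_{\rm HPV}$ is $\Psi_d(v^2c^2s^2)$. This is the power of the region $\{\|M_{21}\|^2>\chi^2_{d,1-\alpha}\}$ in the limiting problem. By the uniqueness part of the Neyman--Pearson lemma, it equals the envelope if and only if this region coincides almost everywhere with $\{\Lambda>k_\alpha\}$. If $p=2$ and $c^2\geq1/2$, then $\Lambda(M)=\cosh(vcsM_{21})$, and the regions coincide. In every other case, the block-diagonal part of $H_u$ is non-zero for all $u$. Taking for $M$ large multiples of one such block-diagonal part shows that $\Lambda$ is unbounded on $\{M_{21}=0\}$. The two regions then differ on a non-empty open set.
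\end{proof}

\begin{proof}[Proof of Theorem \ref{TOpt}]
We may assume that $d$ is constant or diverges, that $(t_n,w_n)\to(t,w)$, and that $\kappa_n$ is bounded or diverges. By Theorem \ref{TNull},
\[
\inf_{\cA}\E_\Sigma[\phS]\leq\beta_n\leq\beta_n\spk
\qquad\text{and}\qquad
\inf_{\cA}\E_\Sigma[\phS]\leq\inf_{\cA\spk}\E_\Sigma[\phS]\leq\beta_n\spk .
\]
Assume (\ref{cond}). If $t=\infty$, then $\kappa_n\to\infty$ by (\ref{kappa}). All these quantities then tend to one by Lemma \ref{LPow}(i), and so does $\Psi_d(t_n\sqrt d)$. If $t<\infty$, then $w=0$. For constant $d$, Lemma \ref{LPow}(iii) and Theorem \ref{TFix}(i) give claim (i). For $d\to\infty$, Lemma \ref{LPow}(ii) and Theorem \ref{TEnv}(i) show that all these quantities tend to $\Phi(t/\sqrt2-z_\alpha)$, which is also the limit of $\Psi_d(t_n\sqrt d)$. This proves (i) and (ii) for $\phS$.

If $d\to\infty$, then $\epsilon_n\to0$. For each $\alpha'\in(0,\alpha)$ and large $n$, the test $\phi_+$ thus rejects whenever the level-$\alpha'$ version of $\phS$ does. Letting $\alpha'\uparrow\alpha$ and using Theorem \ref{TPlus} proves (ii) for $\phi_+$.

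Consider finally (iii). If $\kappa_n\to\infty$, the assumptions and (\ref{kappa}) force $t=\infty$, and Lemma \ref{LPow}(i) applies at level $\alpha/2$. If $\kappa_n$ is bounded, they force $w>1$, and Lemma \ref{LPsi} applies.
\end{proof}

\section{Technical proofs for Section \ref{SEll}}

\begin{proof}[Proof of Theorem \ref{TEll}]
The reflection $I_p-2\theta_1^0\theta_1^{0\prime}$ commutes with $\Sigma^{1/2}$ and preserves the law of each $\xi_i$. It therefore preserves the law of each $X_i$. By independence, the law of $X$ is invariant under sign changes of the entries of $Y$, and these entries are almost surely non-zero. The proof of Theorem \ref{TNull} uses nothing else.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} \textbf{6}.

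Anderson, T. W. (1963). Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} \textbf{34}.

Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} \textbf{33}.

Banerjee, D. and Ma, Z. (2018). Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models. arXiv:1804.00567.

Bao, Z., Ding, X., Wang, J. and Wang, K. (2022). Statistical inference for principal components of spiked covariance matrices. \emph{Ann. Statist.} \textbf{50}. arXiv:2008.11903.

Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} \textbf{8}.

Dey, P. S. and Wu, Q. (2023). Mean field spin glass models under weak external field. \emph{Comm. Math. Phys.} \textbf{402}.

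Dobriban, E. (2022). Consistency of invariance-based randomization tests. \emph{Ann. Statist.} \textbf{50}. arXiv:2104.12260.

Fan, J., Liao, Y. and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} \textbf{83}.

Goeman, J. J., van de Geer, S. A. and van Houwelingen, H. C. (2006). Testing against a high dimensional alternative. \emph{J. R. Stat. Soc. Ser. B} \textbf{68}.

Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} \textbf{50}.

Guo, W. and Toulis, P. (2023). Invariance-based inference in high-dimensional regression with finite-sample guarantees. arXiv:2312.15079.

Hallin, M., Paindaveine, D. and Verdebout, T. (2010). Optimal rank-based testing for principal components. \emph{Ann. Statist.} \textbf{38}.

Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} \textbf{23}.

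Ingster, Yu. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. \emph{Electron. J. Stat.} \textbf{4}.

Janson, S. (1995). Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} \textbf{4}.

Mallows, C. L. (1961). Latent vectors of random symmetric matrices. \emph{Biometrika} \textbf{48}.

Naumov, A., Spokoiny, V. and Ulyanov, V. (2019). Bootstrap confidence sets for spectral projectors of sample covariance. \emph{Probab. Theory Related Fields} \textbf{174}. arXiv:1703.00871.

Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} \textbf{41}.

Paindaveine, D., Remy, J. and Verdebout, T. (2020a). Testing for principal component directions under weak identifiability. \emph{Ann. Statist.} \textbf{48}. arXiv:1710.05291.

Paindaveine, D., Remy, J. and Verdebout, T. (2020b). Sign tests for weak principal directions. \emph{Bernoulli} \textbf{26}. arXiv:1812.09367.

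Paindaveine, D. and Verdebout, T. (2020). Detecting the direction of a signal on high-dimensional spheres: non-null and Le Cam optimality results. \emph{Probab. Theory Related Fields} \textbf{176}.

Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} \textbf{17}.

Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.} \textbf{46}.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} \textbf{34}.

Shimizu, K. and Wang, H. (2026). The joint density of top $k$ sample eigenvectors and principal subspace inference. arXiv:2609.07028.

Silin, I. and Fan, J. (2020). Hypothesis testing for eigenspaces of covariance matrix. arXiv:2002.09810.

Silverstein, J. W. (1985). The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Ann. Probab.} \textbf{13}.

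Tyler, D. E. (1981). Asymptotic inference for eigenvectors. \emph{Ann. Statist.} \textbf{9}.

\endgroup
\end{document}
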